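# M-theory on $AdS_4\times Q^{111}$ with internal flux: the complete bosonic spectrum from harmonic analysis, and stable Pope–Warner vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the complete bosonic Kaluza–Klein spectrum of the Pope–Warner vacuum of $D=11$ supergravity, on $Q^{111}$ and on every other compact Sasaki–Einstein seven-manifold. The internal flux mixes metric and three-form fluctuations, yet each squared mass is a fixed linear combination of a Freund–Rubin squared mass, a Laplace eigenvalue and a Casimir eigenvalue. This gives a necessary and sufficient condition for perturbative stability. For $Q^{111}$ we find the masses and multiplicities in all representations of $SU(2)^3$, and we correct the published list of long $Osp(2|4)$ multiplets. Exactly nine Pope–Warner scalars violate the Breitenlohner–Freedman bound. Freely acting finite groups remove them, which yields infinitely many smooth non-supersymmetric vacua that are stable at all Kaluza–Klein levels.

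## 1 Introduction

In the $AdS/CFT$ correspondence the Kaluza–Klein masses of a vacuum give the dimensions of the dual single-trace operators. Without supersymmetry they also decide whether the vacuum is perturbatively stable.

A Sasaki–Einstein manifold $M^7$ supports several $AdS_4$ vacua of M-theory. For the Freund–Rubin vacuum and its skew-whiffed partner, the masses are known functions of Laplace eigenvalues [1]. The harmonic analysis was carried out for $M^{111}$ in [2] and for $Q^{111}$ by Merlatti [3]. Comparison with the superconformal index showed that some of the multiplets in [3] have to be dropped [4]. Eager and Schmude [5] then constructed the multiplets on a general Sasaki–Einstein manifold and determined the short ones.

Much less is known about the Pope–Warner vacuum [6], which has internal flux and describes the ground state of a holographic superconductor [7]. The available masses are those of finite truncations [7, 8, 9], the gravitons on $S^7$ [10], and three scalar towers found by Pilch and Yoo [11]. One of these towers is unstable on all five homogeneous spaces and on the orbifolds examined in [11]. Removing tachyons by a quotient was considered in [8, 11], but stability cannot be established without the rest of the spectrum. The spectrometry of [12, 13] requires a global generalized frame, which a general Sasaki–Einstein manifold does not come with.

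Here we determine all the bosonic masses. We show that, mode by mode,
$$
m^2_{\rm PW}=\tfrac23\,m^2_{\rm SW}+\tfrac43\,\Delta-\mathcal C . \tag{1.1}
$$
In this formula $m^2_{\rm SW}$ is the mass in the skew-whiffed vacuum and $\Delta$ is the Laplace eigenvalue of the harmonic. The operator $\mathcal C$ exists on every Sasaki–Einstein manifold, and on $Q^{111}$ it is the flavour Casimir. From (1.1) we obtain an exact stability criterion and, to our knowledge, the first perturbatively stable Pope–Warner vacua.

We use the $E_{7(7)}$ description of supergravity [14] and a connection that on $S^7$ is the generalized parallelization of [15]. A mass formula in terms of a level and a Casimir was found earlier for the non-supersymmetric $G_2$ vacuum of massive type IIA theory on $S^6$ [16].

Section two sets up the geometry. Section three derives (1.1). Section four contains the harmonic analysis and the stability criterion. In section five we list the spectrum on $Q^{111}$ and construct the stable vacua.

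## 2 The differential geometry of $Q^{111}$ and of its vacua

Let $M$ be a compact Sasaki–Einstein manifold with metric $g_0=g_T+\eta^2$, ${\rm Ric}=6g_0$, and Reeb vector $\xi$. Its structure forms are
$$
\omega=e^{12}+e^{34}+e^{56},\qquad \Omega=\psi_++i\psi_-=(e^1+ie^2)(e^3+ie^4)(e^5+ie^6).
$$
They obey $d\eta=2\omega$ and $d\Omega=4i\eta\wedge\Omega$, and we set ${\rm vol}_0=e^{1\dots6}\wedge\eta$. A tensor has charge $q$ if $\mathcal L_\xi=iq$. We write $\Delta$ for the Hodge–Lichnerowicz Laplacian of $g_0$, and $Q=*_0d$ on three-forms.

Endomorphisms of $T^*M$ act on tensors as derivations, denoted by a dot. The transverse complex structure $I$ is normalized by $I\cdot\Omega=3i\Omega$.

Let $\nabla^c$ be the transverse Levi-Civita connection, extended by $\nabla^c_\xi=\mathcal L_\xi-\frac43I$. It makes $\eta,\omega,\Omega$ parallel. The Levi-Civita connection of $g_T+\kappa^2\eta^2$, with $e^7=\kappa\eta$, is
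$$
\nabla_{e_1}=\nabla^c_{e_1}+\kappa(\epsilon-\epsilon^T),\qquad \nabla_\xi=\nabla^c_\xi+(\tfrac43-\kappa^2)I . \tag{2.1}
$$
Here $\epsilon$ maps $e^7$ to $e^2$ and kills the other $e^i$. The other horizontal directions follow by $SU(3)$ covariance.

For $\kappa^2=\frac23$ the torsion of $\nabla^c$ is parallel and totally skew. We define the **Casimir operator** as the corresponding standard Laplacian,
$$
\mathcal C=-\sum_{i=1}^6(\nabla^c_i)^2-\tfrac32(\nabla^c_\xi)^2+\mathcal R^c , \tag{2.2}
$$
where $\mathcal R^c$ is the Weitzenböck curvature term of $\nabla^c$.

All bundles below are sums of the $SU(3)$ representations $\mathbf 1,\mathbf 3,\bar{\mathbf 3},\mathbf 6,\bar{\mathbf 6},\mathbf 8$. Between such bundles, *$\mathcal C$ commutes with every first-order operator that has $\nabla^c$-parallel coefficients.* Indeed, by Theorem 3.1 of [17] the commutator is an algebraic term linear in $\nabla^cR^c$. Since $g_T$ is Kähler–Einstein, $\nabla^cR^c$ lies in $[3,2]\oplus[2,3]$, and these representations do not occur in a product of two from our list. The curvatures of the connections (2.1) differ from $R^c$ by parallel tensors, so $\mathcal C$ also commutes with $\Delta$.

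On horizontal forms let $\Delta_H=d_H\delta_H+\delta_Hd_H$. The Weitzenböck formula is $\Delta_H=-\sum(\nabla_i^c)^2+\mathcal R^c+2I\nabla^c_\xi$. For a form with $I=in$ it gives
$$
\mathcal C=\Delta_H+\tfrac32q^2-2nq . \tag{2.3}
$$
In particular $\mathcal C=\Delta_0+\frac12q^2$ on functions.

The space $Q^{111}$ is $SU(2)^3/U(1)^2$, where $U(1)^2$ consists of the triples $(e^{i\theta_j\sigma_3})$ with $\sum\theta_j\in2\pi\mathbb Z$. Here $\nabla^c$ is the canonical connection of the coset. In the representation $(J_1,J_2,J_3)$, at hypercharge $k\in\mathbb Z$,
$$
\mathcal C=8\sum_iJ_i(J_i+1),\qquad q=2k . \tag{2.4}
$$

We normalize the action as $R-\frac12|F|^2+\dots$. Consider a product $AdS_4\times M$ of radius $L$, with internal flux $G=dA$ and dual flux $F_7=f\,{\rm vol}$. Writing $G_a=\iota_aG$, the field equations are
$$
R_{ab}=\tfrac12\langle G_a,G_b\rangle+\tfrac16(f^2-|G|^2)g_{ab},\qquad d{*G}=fG,\qquad \frac6{L^2}=\frac{2f^2+|G|^2}3 . \tag{2.5}
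$$
We need three solutions:

| vacuum | $g$ | $A$ | $f$ | $L^2$ |
|---|---|---|---|---|
| supersymmetric | $g_0$ | $0$ | $-6$ | $1/4$ |
| skew-whiffed (SW) | $g_0$ | $0$ | $6$ | $1/4$ |
| Pope–Warner (PW) | $g_T+2\eta^2$ | $\psi_+$ | $2\sqrt2$ | $3/8$ |

In the last one $G=2\sqrt2\,{*A}$, and the Breitenlohner–Freedman bound $m^2L^2\ge-\frac94$ reads $m^2\ge-6$.

## 3 The mass operators in the presence of flux

We first collect all bosonic masses in a single operator $P$. We then construct a second operator with the same derivative terms, and use gauge invariance to show that the two differ by a constant.

### 3.1 The fluctuations

Take any solution of (2.5). As in [14], we dualize the external two- and three-form potentials, and write the external metric as $e^{2\Theta}g_{\mu\nu}$ with $e^{2\Theta}\sqrt g$ held fixed. The scalar fluctuations are $\Phi=(h,a,b)$, consisting of a symmetric tensor, a three-form and a six-form $b=*u$. Their kinetic norm and potential are
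$$
\|\Phi\|^2=\int\tfrac12h_{ab}h^{ab}+\tfrac14({\rm tr}\,h)^2+|a|^2+|b|^2,
$$
$$
U=\int\sqrt g\,e^{4\Theta}\left(-R-12|d\Theta|^2+\tfrac12|G|^2+\tfrac12|F_7|^2\right). \tag{3.1}
$$
The fluxes vary by $\delta G=da$ and $\delta F_7=db-a\wedge G-\frac12a\wedge da$. We define the Hessian $K$ by $\delta^2U=\langle\Phi,K\Phi\rangle$.

A gauge parameter $V=(v,\alpha,\beta)$ consists of a vector, a two-form and a five-form, with the usual $L^2$ norm. It acts by
$$
\Pi V=\left(\mathcal L_vg,\ \ \iota_vG+d\alpha,\ \ f{*v}+\alpha\wedge G+d\beta\right). \tag{3.2}
$$
The adjoint operator is
$$
\Pi^\dagger\Phi=\left(-\nabla^ch_{cb}-\tfrac12\nabla_b{\rm tr}\,h+\langle G_b,a\rangle+fu_b,\ \ \delta a+\iota_u{*G},\ \ \delta b\right). \tag{3.3}
$$

We use the standard Higgs mechanism for this system ([13], eqs. (3.20) and (3.28), which are local statements). The graviton masses are the eigenvalues of the scalar Laplacian $\Delta_g$ of $g$. The gravitons absorb the vector fields along $\nabla\tau\equiv(\nabla\tau,0,0)$. The massive vectors correspond to the non-zero eigenvalues of $\Pi^\dagger\Pi$ on parameters with ${\rm div}\,v=0$.

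The scalars couple to the graviton only through its conformal mode $g_{\mu\nu}\to e^{2\tau}g_{\mu\nu}$. Setting $\Theta=\tau-\frac14{\rm tr}\,h$ in (3.1) and using (2.5), we find the mixed term $-4\langle\Phi,\Pi\nabla\tau\rangle$. Hence the modes in $\ker\Pi^\dagger$ mix with nothing else. They are the physical scalars, and their mass operator is $K$.

Invariance under $\delta\Phi=\Pi V$, $\delta\tau=\frac12{\rm div}\,v$ gives
$$
K\Phi=\Pi\nabla({\rm tr}\,h)\qquad\text{for }\Phi\in{\rm im}\,\Pi . \tag{3.4}
$$
From (3.3) and (2.5) we also get $\Pi^\dagger\Pi\nabla\tau=\nabla(3\Delta_g+6/L^2)\tau$. Therefore the operator
$$
P=K+\Pi\Pi^\dagger
$$
preserves each summand of
$$
\ker\Pi^\dagger\ \oplus\ \Pi\{{\rm div}\,v=0\}\ \oplus\ \Pi\{\nabla\tau\}. \tag{3.5}
$$
Its eigenvalues there are, in order, the scalar masses, the non-zero vector masses, and $\Delta_g+6/L^2$. In particular $P$ is positive on ${\rm im}\,\Pi$.

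We now compute the derivative terms of $P$. The two-derivative part of $\delta^2U$ is
$$
\tfrac12|\nabla h|^2-|{\rm div}\,h|^2-{\rm div}\,h\cdot\nabla{\rm tr}\,h+|da|^2+|db|^2 ,
$$
and the one-derivative part is
$$
-{\rm tr}\,h\,\langle G,da\rangle-2\langle h\cdot G,da\rangle-3f\,{\rm tr}\,h\,{\rm div}\,u-2\,{\rm div}\,u\,\langle a,*G\rangle-f\langle a,*da\rangle .
$$
Adding the square of (3.3) and integrating by parts, we obtain, up to terms without derivatives,
$$
\langle\Phi,P\Phi\rangle\simeq\|\nabla\Phi\|^2+\int\Big(-2\langle h\cdot G_c,\nabla^ca\rangle-2f\langle h\cdot{*e_c},\nabla^cb\rangle+2\langle a\wedge G_c,\nabla^cb\rangle-f\langle a,*da\rangle\Big).
$$
In this formula $c$ is a summed frame index.

To interpret it, consider the bundle $\mathfrak e_7$. It is spanned by endomorphisms $r$ of $T^*M$, by three- and six-forms $t(\cdot)$, and by the polyvectors $\bar t(\cdot)$ obtained by raising their indices. The brackets are given in appendix A. Put $t_\pm=t\pm\bar t$. The antisymmetric elements form $\mathfrak{su}(8)$, and we identify $\Phi$ with the symmetric element $h+t_+(a+b)$. By (A.3), the formula above says that
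$$
P=D^\dagger D+\text{algebraic terms},\qquad D_a=\nabla_a+\tfrac12\,{\rm ad}\,t_-(G_a+f{*e_a}). \tag{3.6}
$$

### 3.2 The level operator

In this subsection the metric is $g_0$. On $\mathfrak e_7=\mathfrak{sl}(8)\oplus\Lambda^4\mathbb R^8$ consider
$$
\mathcal D_a=\nabla_a+\theta_a,\qquad\theta_a={\rm ad}\,t_-(*e_a).
$$
This is the Levi-Civita connection of the Calabi–Yau cone, restricted to $M$. We define the **level operator** as $\mathcal N=\mathcal D^\dagger\mathcal D+\mathcal R^W$, where $\mathcal R^W$ is the Weitzenböck term of the Weyl tensor. On $S^7$ its eigenvalues are $n(n+6)$.

The operator $\mathcal N$ commutes with $\mathcal C$ and with all $\mathcal D$-parallel bundle maps that are $SU(3)$-equivariant. In terms of the Casimirs $c_8$ and $c_7$ of $\mathfrak{so}(8)$ and $\mathfrak{so}(7)$,
$$
\mathcal N=\Delta-2\theta^a\nabla_a+c_8-2c_7 . \tag{3.7}
$$
On the two halves of $\Lambda^4\mathbb R^8$ this is
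$$
\mathcal N\,t_\pm(a)=t_\pm\big((\Delta\mp2Q-8)a\big). \tag{3.8}
$$

A gauge transformation of the skew-whiffed vacuum is generated by $\mathcal L_v+t(d\alpha+d\beta+6{*v})=\mathcal D_v+\Lambda$, where
$$
\Lambda(v,w,\alpha)=\nabla v+t(*w)+\bar t(*v)+t(d\alpha),\qquad *w=5{*v}+d\beta .
$$
Since $b_6(M)=0$, the only condition on $w$ is ${\rm div}\,w=5\,{\rm div}\,v$. Let $\mathcal G$ be the space of all such $\Lambda$. From (3.7) and (A.4),
$$
\mathcal N\Lambda(v,w,\alpha)=\Lambda\big(v',w',(\Delta-8)\alpha\big),
$$
$$
v'=(\Delta-10)v+2w,\qquad w'=(\Delta+2)w+(2\Delta-10)v+2\nabla{\rm div}\,v . \tag{3.9}
$$
These obey ${\rm div}\,v'=\Delta\,{\rm div}\,v$ and ${\rm div}\,w'=5\,{\rm div}\,v'$. Thus **$\mathcal N$ preserves $\mathcal G$**. On the part with ${\rm div}\,v=0$ its eigenvalues are
$$
\Delta_1-4\mp2\sqrt{\Delta_1+4}\qquad\text{and}\qquad\Delta_2-8 . \tag{3.10}
$$

### 3.3 Transport to the Pope–Warner vacuum

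From here on $*$, $\bar t$ and $e^7$ refer to the Pope–Warner metric. This vacuum has $f\,{\rm vol}+\frac12A\wedge G=12\,{\rm vol}_0$, which is twice the skew-whiffed value. Let $\mathcal S$ be the dilatation that multiplies $p$-forms by $2^{p/6}$, and set
$$
\mathcal U=e^{-{\rm ad}\,t(A)}\,\mathcal S .
$$
Appendix A shows that $\mathcal D'=\mathcal U\mathcal D\,\mathcal U^{-1}$ is
$$
\begin{aligned}
\mathcal D'_1&=\nabla^c_1+\tfrac1{\sqrt2}\big[\epsilon-\epsilon^T+t_-(\iota_1{*A}+*e^1)\big],\\
\mathcal D'_7&=\nabla^c_7+\tfrac1{2\sqrt2}\big[-\tfrac13I+t_-(\iota_7{*A}+*e^7)\big].
\end{aligned}\tag{3.11}
$$
We write $\mathcal N$ also for $\mathcal U\mathcal N\mathcal U^{-1}$. The map $\mathcal U$ commutes with $\mathcal C$. Equation (3.11) has two consequences.

First, $\mathcal D'$ is an $\mathfrak{su}(8)$ connection for the Pope–Warner metric. So $\mathcal N$ commutes with taking the symmetric part, and it acts on $\Phi$. Moreover, $\mathcal U$ turns the gauge generator into
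$$
\mathcal L_v+t\big(\mathcal L_vA+\sqrt2\,d\alpha\big)+t\big(\tfrac12A\wedge\mathcal L_vA+\sqrt2A\wedge d\alpha+2d\beta+12\,\iota_v{\rm vol}_0\big).
$$
With $\tilde\alpha=\sqrt2\alpha+\iota_vA$, the two forms are $\iota_vG+d\tilde\alpha$ and $f{*v}+\tilde\alpha\wedge G$ plus an arbitrary exact form. This is (3.2). Hence ${\rm im}\,\Pi$ is the symmetric part of $\mathcal U\mathcal G$, and **$\mathcal N$ preserves ${\rm im}\,\Pi$**.

Second, comparing (3.11) with (3.6) and (2.1) gives
$$
D_1-\nabla^c_1=2(\mathcal D'_1-\nabla^c_1),\qquad D_7-\nabla_7^c=4(\mathcal D'_7-\nabla^c_7).
$$
Since $\xi=\sqrt2e_7$, up to algebraic terms we have
$$
2\mathcal N-\mathcal C\simeq-\sum_{i\le6}\big(2\mathcal D_i'^2-(\nabla_i^c)^2\big)-\big(4\mathcal D_7'^2-3(\nabla^c_7)^2\big)\simeq D^\dagger D .
$$
Therefore $\mathcal Z=P-2\mathcal N+\mathcal C$ contains no derivatives. It is a symmetric bundle endomorphism, and it preserves ${\rm im}\,\Pi$ because $P$, $\mathcal N$ and $\mathcal C$ all do.

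### 3.4 The mass formula

We show that $\mathcal Z$ is a constant. By (3.4), the operator $K'\Phi=K\Phi-\Pi\nabla({\rm tr}\,h)$ kills ${\rm im}\,\Pi$, so $K'\mathcal Z\Pi=0$. At a covector $\zeta\neq0$, the image of the symbol of $\Pi$ is
$$
Y_\zeta=(\zeta\odot T^*)\oplus(\zeta\wedge\Lambda^2)\oplus(\zeta\wedge\Lambda^5).
$$
By (3.6), the symbol of $K'$ is $|\zeta|^2$ plus a map into $Y_\zeta$. Its kernel therefore lies in $Y_\zeta$, and $\mathcal Z$ preserves every $Y_\zeta$.

The intersection of the $Y_\zeta$ for six independent covectors is the line of their wedge product. So every six-form is an eigenvector of $\mathcal Z$. On the orthogonal complement, intersections of three and then of two spaces $Y_\zeta$ show the same for decomposable three-forms and for the tensors $\zeta\odot\zeta'$. Each of these families of lines is connected and spans its block. Thus
$$
\mathcal Z(h,a,b)=(z_1h,z_2a,z_3b)
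$$
for three functions $z_i$.

Every element of ${\rm im}\,\Pi$ satisfies $db-a\wedge G=\frac12f\,{\rm tr}\,h\,{\rm vol}$. Applying this to both $\Phi$ and $\mathcal Z\Phi$ gives
$$
dz_3\wedge b+(z_3-z_2)\,a\wedge G+\tfrac12f(z_3-z_1)\,{\rm tr}\,h\,{\rm vol}=0 .
$$
The value of $\Pi V$ at a point is arbitrary, so the $z_i$ all equal one constant.

To find it, take ${\rm tr}\,h$ on ${\rm im}\,\Pi$. On this function $P$ acts as $\Delta_g+16$ by (3.5), and $\mathcal N$ acts as $\Delta_0$ by (3.9). Since $\Delta_g=\Delta_0-\frac12q^2=2\Delta_0-\mathcal C$, the constant is $16$:
$$
P_{\rm PW}=16+2\mathcal N-\mathcal C . \tag{3.12}
$$

In the skew-whiffed vacuum $D=\nabla+3\theta$, and the same argument gives
$$
P_{\rm SW}=24+3\mathcal N-2\Delta . \tag{3.13}
$$
There $G=0$ leaves $z_2$ undetermined, but $z_2$ follows from (3.8), because $P_{\rm SW}=\Delta-6Q$ on three-forms.

It remains to match multiplicities. The two vacua define two $\mathcal D$-parallel, $SU(3)$-invariant points in each fibre $E_{7(7)}/SU(8)$. Translation along the unique geodesic between them identifies the two bundles of fluctuations, and it commutes with $\mathcal N$ and $\mathcal C$.

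In each vacuum, ${\rm im}\,\Pi$ is $\mathcal G$ modulo the symmetries of that vacuum. For the skew-whiffed vacuum these are all Killing vectors of $g_0$, on which $\mathcal N=0$. For the Pope–Warner vacuum they are those that preserve $\Omega$. No new ones arise, because $\eta$ is singled out by the Ricci tensor of the stretched metric. So the joint spectra of $(\mathcal N,\mathcal C)$ on the summands of (3.5) agree in the two vacua, except that each broken Killing vector becomes massive and absorbs one scalar.

Eliminating $\mathcal N$ between (3.12) and (3.13) proves (1.1). With the Freund–Rubin masses of [1] and the field names of [3], **the complete bosonic spectrum on any compact Sasaki–Einstein seven-manifold** is:

| spin | field | harmonic | $m^2_{\rm SW}$ | $m^2_{\rm PW}$ |
|---|---|---|---|---|
| 2 | $h$ | function | $\Delta_0$ | $2\Delta_0-\mathcal C$ |
| 1 | $A,W$ | coclosed 1-form | $\Delta_1+12\mp6\sqrt{\Delta_1+4}$ | $2\Delta_1+8\mp4\sqrt{\Delta_1+4}-\mathcal C$ |
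| 1 | $Z$ | coclosed 2-form | $\Delta_2$ | $2\Delta_2-\mathcal C$ |
| 0 | $S,\Sigma$ | function | $\Delta_0+36\mp12\sqrt{\Delta_0+9}$ | $2\Delta_0+24\mp8\sqrt{\Delta_0+9}-\mathcal C$ |
| 0 | $\phi$ | transverse traceless | $\Delta_L-12$ | $2\Delta_L-8-\mathcal C$ |
| 0 | $\pi$ | coclosed 3-form | $Q^2-6Q$ | $2Q^2-4Q-\mathcal C$ |

As usual, $S$ is absent when $\Delta_0=0$ or $7$. In the last column one scalar with $m^2=16-\mathcal C$ is omitted for each broken Killing vector.

The table also covers the massless vectors. A harmonic two-form has $\mathcal C=0$ by (2.3). A Killing vector that preserves $\Omega$ is built from the function $\eta(v)$, which has $q=0$ and $\Delta_0=16$, so it has $\mathcal C=16$ and $\Delta_1=12$.

## 4 Harmonic analysis on $Q^{111}$

We return to the metric $g_0$. At hypercharge $k\ge0$ a function has weight $k/2$ on each sphere. A $(1,0)$ index along a sphere lowers that weight by one, and a $(0,1)$ index raises it by one. A component with weights $m_i$ contains $(J_1,J_2,J_3)$ once if all $J_i-|m_i|$ are non-negative integers, and otherwise not at all. We always take $J_i-k/2\in\mathbb Z$. Horizontal derivatives act through the ladder coefficients
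$$
c_i^\pm=\sqrt{(J_i\mp k/2)(J_i\pm k/2+1)},\qquad (c_i^-)^2-(c_i^+)^2=k .
$$

### 4.1 The zero-form

The multiplicity is $N_0(k)=1$ if all $J_i\ge k/2$, and zero otherwise. The eigenvalue is $\Delta_0=\mathcal C-2k^2$, which is $H_0/4$ in the notation of [3].

### 4.2 The one-form

For $k\ge1$, a horizontal $(1,0)$-form is coclosed when $\sum_jc_j^-\sigma_j=0$. The number of solutions is:

- $N_1(k)=2$ if all $J_i\ge k/2$;
- $N_1(k)=1$ if one spin equals $k/2-1$ and the others are at least $k/2$, since then one component survives and there is no equation;
- $N_1(k)=0$ otherwise.

On these forms $\Delta_1=\Delta_H+q^2$. Then (2.3) gives $\Delta_1+4=\mathcal C-2(k-1)^2+6$.

### 4.3 The two-form

A horizontal $(1,1)$-form has diagonal components $\chi_i$, and components $\chi_{ij}$ with weight raised on sphere $i$ and lowered on sphere $j$. It is primitive and coclosed when
$$
\sum_i\chi_i=0,\qquad X_i^+\equiv c_i^+\chi_i+\sum_{j\ne i}c_j^-\chi_{ij}=0,\qquad X_j^-\equiv c_j^-\chi_j+\sum_{i\ne j}c_i^+\chi_{ij}=0 .
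$$
Let $p$ be the number of spins larger than $k/2$.

Suppose $k>0$ and all $J_i\ge k/2$. There are $3+2p$ unknowns and $p+4$ equations. A linear relation
$$
\sum a_ic_i^+X_i^+-\sum b_jc_j^-X_j^-+T\sum\chi_i=0
$$
requires $a_i=b_j$ whenever $\chi_{ij}$ exists, and $(c_i^+)^2a_i-(c_i^-)^2b_i+T=0$. The only solution is $a_i=b_j=T/k$. So there is one relation, and there are $p$ forms.

For $k=0$ there are $3+p(p-1)$ unknowns and $2p+1$ equations, with one relation if $p\ge1$. If one spin $J_j$ equals $k/2-1$, only the $\chi_{ij}$ and the equation $X_j^-=0$ survive. The multiplicities are therefore
$$
N_2(k)=\begin{cases}
p & k>0,\ \text{all }J_i\ge k/2,\\
1 & \text{one spin equal to }k/2-1,\ p=2,\\
2,\,1,\,1,\,3 & k=0,\ p=0,1,2,3,\\
0&\text{otherwise.}
\end{cases}\tag{4.1}
$$

### 4.4 The three-form and the stability criterion

This subsection holds on any Sasaki–Einstein manifold. Under $SU(4)$, both the symmetric part of $\mathfrak{sl}(8)$ and the half $t_-(\Lambda^3)$ of $\Lambda^4\mathbb R^8$ are $\mathbf{15}\oplus\mathbf{10}\oplus\overline{\mathbf{10}}$. By (3.8) and (3.12), the spectrum of $P_{\rm PW}$ is therefore the union of the spectra of
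$$
2\Delta\mp4Q-\mathcal C
$$
on all three-forms.

On exact forms these are vector masses, hence positive. Take a coclosed eigenform of $\mathcal C$ with charge $q$ and $Qa=xa$. It gives the two eigenvalues $2x^2\mp4x-\mathcal C$. There are three cases.

**(i) The form has a $(3,0)$ or $(0,3)$ part.** The element $t_+(\Omega)$ is $\mathcal D$-parallel. So the coefficient of that part is a function with $\Delta_0=x^2-2x-8$. Write $\Delta_0=\ell(\ell+6)$ with $\ell\ge0$. Then $|x|\ge\ell+2$. The charge of such a function is at most $\ell$ in modulus [5], so $\mathcal C\le\ell(\ell+6)+\frac12\ell^2$. Both eigenvalues are at least $\frac12\ell^2-2\ell\ge-2$.

**(ii) The contraction $u=\omega\lrcorner\,a$ is non-zero.** Contract the cone four-forms $t_\pm(a)$ with the Kähler form of the cone. This gives two cone two-forms with $\mathcal N+9=(x\mp1)^2$, and both have radial component $u$. By (A.4), on a cone two-form with radial part $u$ and tangential part $B$,
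$$
\mathcal N(u,B)=\big(\Delta u-2\delta B,\ (\Delta-8)B-2du\big).
$$
An exact eigencomponent of $u$ forces $\mathcal N+9=\Delta_0+9$. A coclosed one forces $\mathcal N+9=(\nu\pm1)^2$, where $\nu=\sqrt{\Delta_1+4}\ge4$.

All these numbers are at least $9$, so $x\ne0$ and the two values $(x\mp1)^2$ differ. Hence $u$ is coclosed and $|x|=\nu$. The two eigenvalues are then the masses of the vectors $A$ and $W$ built on $u$, which are non-negative.

**(iii) Neither (i) nor (ii) holds.** Then $a=\eta\wedge\chi+\gamma$, where $\chi$ and $\gamma$ are horizontal and primitive, and $\gamma$ has type $(2,1)+(1,2)$. The equations $da=x{*a}$ and $\delta a=0$ become
$$
d_H\chi=iq\gamma+x{*_6\gamma},\qquad d_H\gamma=x{*_6\chi}-2\omega\wedge\chi,\qquad\delta_H\chi=0,\qquad\delta_H\gamma=iq\chi . \tag{4.2}
$$
The first equation implies $\omega\wedge d_H\chi=0$. We also have $*_6\chi=\omega\wedge(\chi^{2,0}+\chi^{0,2}-\chi^{1,1})$, so each type in $\chi$ is separately coclosed. The first equation further gives $\bar\partial\chi^{0,2}=0=\partial\chi^{2,0}$. These two parts vanish by the transverse Kodaira theorem, which states that $H^{0,2}_{\bar\partial}=0$ at every charge. Thus $\chi$ has type $(1,1)$.

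If $\chi\neq0$, then (4.2) gives $\Delta_H\chi=(x^2+2x-q^2)\chi$. If $\chi=0$, then $\Delta_H\gamma=0$, and $x=-nq$ because $*_6=in$ on the part of $\gamma$ with $I=in$. In both situations (2.3) gives
$$
\mathcal C=x^2+2x+\tfrac12q^2 . \tag{4.3}
$$
The two eigenvalues are $x^2+2x-\frac12q^2$ and $x^2-6x-\frac12q^2$. The first equals $\Delta_H+\frac12q^2$ if $\chi\ne0$, and $\frac12x^2+2x$ if $\chi=0$, so it is at least $-2$. Only the second can fall below $-6$. Any negative eigenvalue of $P$ belongs to a physical scalar, so we have proved the following criterion.

*The Pope–Warner vacuum on $M$ violates the Breitenlohner–Freedman bound if and only if there is a coclosed three-form of $SU(3)$ type $\mathbf 8\oplus\mathbf 6\oplus\bar{\mathbf 6}$, with charge $q$ and $Q=x$, such that*
$$
(x-3)^2<3+\tfrac12q^2 . \tag{4.4}
$$

At $q=0$ this is the sufficient condition for instability found in [11].

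On $Q^{111}$ the case $\chi=0$ does not occur. It would require a class in $H^1\big((\mathbb P^1)^3,\mathcal O(k-2,k-2,k)\big)$, up to permutation, and this group vanishes for all $k$ by the Künneth formula. Thus every form of type (iii) comes from a two-form counted in (4.1), and (4.3) gives
$$
x=-1\pm\sqrt{\mathcal C-2k^2+1}. \tag{4.5}
$$

## 5 Organizing the spectrum on $Q^{111}$

We label each harmonic by the $Osp(2|4)$ multiplet that contains it in the supersymmetric vacuum. For this we use the construction of [5], in which:

- a scalar harmonic generates a graviton multiplet and the vector multiplets $A$ and $W$;
- a coclosed $(1,0)$-form of hypercharge $y+1$ generates gravitino multiplets $\chi^\pm$ of hypercharge $y$;
- a coclosed primitive $(1,1)$-form generates a vector multiplet $Z$;
- harmonic primitive $(2,1)$- and $(1,2)$-forms generate hypermultiplets, which are absent here.

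Appendix B checks by counting that nothing is left over. The stability results do not depend on this labelling.

### 5.1 Long multiplets

Take hypercharge $y\ge0$; negative $y$ follows by conjugation. With $\mathcal C$ given by (2.4), define
$$
\mu=\mathcal C-4y^2,\quad\rho=\sqrt{\mathcal C-2y^2+9},\quad\nu=\sqrt{\mathcal C-2y^2+6},\quad s=\sqrt{\mathcal C-2y^2+1}.
$$
The fields $\pi$ have $Q=1\mp\rho$ in the multiplets $A$ and $W$, $Q=\mp\nu$ in $\chi^\pm$, and $Q=-1\mp s$ in $Z$ [5]. The other Laplace eigenvalues follow from the energies in the long multiplet tables of [2, 3]. Substituting them into the table of section 3.4 gives:

| multiplet | number | $E_0$ | Pope–Warner $m^2$ of its bosons |
|---|---|---|---|
| graviton | $N_0(y)$ | $(\rho+1)/2$ | $h$: $\mu$; all others: $\mu+16$ |
| $A$ | $N_0(y)$ | $(\rho-3)/2$ | $A,S,\phi$: $\mu+24-8\rho$; $\ \pi$: $\mu+16$ |
| $W$ | $N_0(y)$ | $(\rho+5)/2$ | $W,\Sigma,\phi$: $\mu+24+8\rho$; $\ \pi$: $\mu+16$ |
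| $\chi^+$ | $N_1(y+1)$ | $(\nu-1)/2$ | $A,Z,\phi$: $\mu+12-4\nu$; $\ \pi$: $\mu+12+4\nu$ |
| $\chi^-$ | $N_1(y+1)$ | $(\nu+3)/2$ | $W,Z,\phi$: $\mu+12+4\nu$; $\ \pi$: $\mu+12-4\nu$ |
| $Z$ | $N_2(y)$ | $(s+1)/2$ | $Z,\phi$: $\mu$; $\ \pi$ at $E_0$: $\mu+8+8s$; $\ \pi$ at $E_0+2$: $\mu+8-8s$ |

The first three columns are the full supersymmetric spectrum. They differ from the long multiplets of [3] in three ways:

- They cover the representations in which some $J_i\le y/2$.
- A generic representation contains three $Z$ multiplets with $E_0=\frac12+\frac14\sqrt{H_0+4}$, rather than one.
- There is no $Z$ multiplet with $E_0=\frac12+\frac14\sqrt{H_0+32k+4}$. The corresponding three-forms belong to the $A$ and $W$ multiplets of hypercharge $k-2$.

### 5.2 Short and massless multiplets

All multiplets in the table are long except the following, where permutations of the spins are understood. A short multiplet keeps only the states allowed by the shortening rules [18].

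- The graviton multiplet with $J_i=y/2$ has $E_0=y+2$.
- The $\chi^+$ multiplet in $(\frac{y-1}2,\frac{y+1}2,\frac{y+1}2)$, $y\ge1$, has $E_0=y+\frac32$.
- The $A$ multiplet in $(\frac y2+1,\frac y2,\frac y2)$ has $E_0=y+1$.
- The $A$ multiplet with $J_i=y/2$ is a hypermultiplet with $E_0=y$ for $y\ge1$, and is absent for $y=0$.
- The two singlet $Z$ multiplets are the Betti multiplets.

In the Pope–Warner vacuum the nine flavour vectors and the two Betti vectors stay massless. The graviphoton acquires $m^2=16$ by absorbing one $\pi$ of the singlet $W$ multiplet.

The table can be tested against two independent calculations. The four remaining scalars of the singlet $W$ multiplet have $m^2L^2=6,6,18,18$, as in the truncation of [7]. At $y=0$ the last row gives
$$
m^2L^2=\tfrac38\mathcal C,\qquad \tfrac38\mathcal C+3\pm3\sqrt{\mathcal C+1},
$$
which is eq. (1.8) of [11], obtained there directly from the eleven-dimensional equations.

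### 5.3 Stable vacua

By (4.4) and (4.5), a scalar is unstable only if it comes from a two-form counted in (4.1), has $x=s-1$, and satisfies
$$
m^2=(s-4)^2-9-2k^2<-6 .
$$
The branch $x=-1-s$ is harmless, since $s^2\ge4k^2+1$. The Betti forms have $s=1$ and give nothing negative. All other forms have $s>4$, so at fixed $k$ the mass increases with $\mathcal C$.

- For $k\ge1$, the smallest $\mathcal C$ allowed by (4.1) occurs in $(\frac k2+1,\frac k2,\frac k2)$, where $s^2=4k^2+20k+17$. At $k=1$ this gives $m^2=46-8\sqrt{41}>-6$. For $k\ge2$ we have $s>2k+4$, so $m^2>2k^2-9\ge-1$.
- For $k=0$, the representation $(1,0,0)$ has $m^2=24-8\sqrt{17}<-6$. This is the mode of [11].
- The next representation at $k=0$ is $(1,1,0)$. It has $m^2=40-8\sqrt{33}>-6$, because $46^2>64\cdot33$.

**The Pope–Warner vacuum on $Q^{111}$ thus has exactly nine unstable scalars**, in $(1,0,0)\oplus(0,1,0)\oplus(0,0,1)$.

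Now let $\Gamma_n\subset SU(2)$ be the binary dihedral group of order $4n$, with $n\ge2$ and $n$ not divisible by $3$. Embed it diagonally in $SU(2)^3$, so that it preserves the solution.

An element with eigenvalues $e^{\pm i\theta}$ has a fixed point on $Q^{111}$ exactly when $\pm\theta\pm\theta\pm\theta\in2\pi\mathbb Z$ for some choice of signs. Its order must then divide $3$. Hence $\Gamma_n$ acts freely.

The modes on the quotient are the $\Gamma_n$-invariant modes. Since $\Gamma_n$ is not abelian, it fixes no non-zero vector in the spin-one representation. All nine unstable scalars are therefore removed.

*For every $n\ge2$ not divisible by $3$, the Pope–Warner solution on $AdS_4\times Q^{111}/\Gamma_n$ is a smooth non-supersymmetric vacuum in which every Kaluza–Klein scalar lies strictly above the Breitenlohner–Freedman bound.* The lightest scalars are the invariants in $(1,1,0)$ and its permutations, with
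$$
m^2L^2=15-3\sqrt{33}\approx-2.234 .
$$
These manifolds have fundamental group $\Gamma_n$, so they are all distinct.

## 6 Conclusions

We have shown that the harmonic analysis of a Sasaki–Einstein manifold determines the full bosonic spectrum of its Pope–Warner vacuum, once the Casimir operator is included. The reason is that the vacua with and without internal flux are parallel for the same connection, that of the Calabi–Yau cone. Stability reduces to the single condition (4.4). It fails on $Q^{111}$ through nine modes, and it holds on infinitely many smooth quotients.

We have not computed the fermion masses of the Pope–Warner vacuum, which do not enter the Breitenlohner–Freedman bound. Our stability statement concerns linearized classical supergravity. Quantum corrections and the non-perturbative decays conjectured in [19] remain to be studied for these examples.

## A Structure of the $\mathfrak e_7$ bundle

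Endomorphisms act on $t$ and $\bar t$ as on tensors. The other brackets that we need are
$$
[t(a),t(a')]=-t(a\wedge a'),\qquad[t(a),\bar t(*u)]=\bar t(*(u\wedge a)),
$$
$$
[t(a),\bar t(a')]:\ e^i\mapsto\langle\iota_ja,\iota_ia'\rangle e^j-\tfrac13\langle a,a'\rangle e^i , \tag{A.1}
$$
together with their transposes. The subalgebra $\mathfrak{sl}(8)$ is realized, modulo the unit matrix, by
$$
r+t(*w)+\bar t(*v)\ \longleftrightarrow\ \begin{pmatrix}r&v\\w^T&{\rm tr}\,r\end{pmatrix}. \tag{A.2}
$$

For a three- or six-form $T$ these relations give
$$
[t_-(T),h]=-t_+(h\cdot T),\qquad [t_-(*e_c),t_+(a)]=t_+(*(e_c\wedge a)),
$$
$$
[t_-(G_c),t_+(a)]=t_+(a\wedge G_c)\mod\mathfrak{gl}(7). \tag{A.3}
$$
The remaining components are fixed by antisymmetry with respect to $\|\Phi\|^2$. This proves (3.6).

On $\mathfrak{sl}(8)$, with $j$ labelling rows and $i$ labelling columns,
$$
\theta^a\nabla_a\begin{pmatrix}r&v\\w^T&\lambda\end{pmatrix}=
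\begin{pmatrix}-\nabla_jw_i-\nabla_iv_j&\nabla^ir_{ji}-\nabla_j\lambda\\ \nabla^jr_{ji}-\nabla_i\lambda&{\rm div}(v+w)\end{pmatrix}. \tag{A.4}
$$
The constant $c_8-2c_7$ takes the following values:

| component | antisymmetric $r$ | symmetric traceless $r$ | $v-w$ | $v+w$ | ${\rm tr}\,r-7\lambda$ |
|---|---|---|---|---|---|
| $c_8-2c_7$ | $-8$ | $-12$ | $0$ | $4$ | $16$ |

Equation (3.9) follows on setting $r_{ji}=\nabla_jv_i$ and using the Einstein identities
$$
\Delta\nabla v=\nabla\Delta v,\qquad\nabla^i\nabla_jv_i=\nabla_j{\rm div}\,v+6v_j,\qquad\nabla^2v=(6-\Delta)v .
$$

To obtain (3.11), work in the Pope–Warner frame, where $*A=\psi_-\wedge e^7$. Let $\nabla^0$ be the Levi-Civita connection of $g_0$. The dilatation gives
$$
\mathcal S\mathcal D_1\mathcal S^{-1}=\nabla^0_1+\sqrt2\,t(*e^1)-\tfrac1{\sqrt2}\bar t(*e^1),\qquad
\mathcal S\mathcal D_7\mathcal S^{-1}=\nabla^0_7+\sqrt2\,t(*e^7)-\tfrac1{2\sqrt2}\bar t(*e^7).
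$$
Conjugation by $e^{-t(A)}$ leaves $t(*e^a)$ unchanged and adds $t(\nabla^0A+\frac12A\wedge\nabla^0A)$ to $\nabla^0$. We use (2.1), (A.1) and the identities
$$
\iota_2\psi_+=-\iota_1\psi_-,\qquad\iota_2\psi_-=\iota_1\psi_+,\qquad\psi_+\wedge\psi_-=4{*e^7}.
$$
The result is
$$
\begin{aligned}
\nabla^0_1&\to\nabla^c_1+\sqrt2\,\epsilon-\tfrac1{\sqrt2}\epsilon^T+\tfrac1{\sqrt2}t(\iota_1{*A}-*e^1),\\
\nabla^0_7&\to\nabla_7^c+\tfrac1{3\sqrt2}I+\tfrac1{\sqrt2}t(\iota_7{*A}-2{*e^7}),\\
\bar t(*e^1)&\to\bar t(*e^1+\iota_1{*A})+\epsilon,\\
\bar t(*e^7)&\to\bar t(*e^7+\iota_7{*A})+I+t(\iota_7{*A}-*e^7).
\end{aligned}
$$
Adding these terms gives (3.11).

## B Counting the harmonics

For $k\ge1$, let $(p,p_0,p_-)$ be the numbers of spins that are larger than $k/2$, equal to $k/2$, and equal to $k/2-1$. Weight counting and exactness of the de Rham complex show that the number of coclosed $j$-forms is the coefficient of $z^j$ in
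$$
(1+z)^{2p}(1+z+z^2)^{p_0}z^{p_-}.
$$
For $k=0$ and $p\geq1$ the second factor becomes $(1+z^2)^{p_0}$. The singlets are counted directly.

Each entry below is the number of fields of hypercharge $k$ in the multiplets of section 5. It is written as the sum of the contributions generated by zero-, one- and two-forms. Every sum equals the number of coclosed forms.

| $(p,p_0,p_-)$ | 1-forms | 2-forms | 3-forms |
|---|---|---|---|
| $(3,0,0)$, any $k$ | $2+4$ | $4+8+3$ | $6+8+6$ |
| $(2,1,0)$ | $2+3$ | $3+6+2$ | $4+6+4$ |
| $(1,2,0)$ | $2+2$ | $3+4+1$ | $4+4+2$ |
| $(0,3,0)$ | $1+2$ | $2+4$ | $3+4$ |
| $(2,0,1)$ | $0+1$ | $1+2+1$ | $2+2+2$ |
| $(1,1,1)$ | $0+1$ | $1+2$ | $2+2$ |
| $(0,2,1)$ | $0+1$ | $1+1$ | $2+1$ |
| $(1,0,2)$ | $0$ | $1$ | $2$ |
| $(0,1,2)$ | $0$ | $1$ | $1$ |
| $(0,0,3)$ | $0$ | $0$ | $1$ |
| $k=0,\ p=2$ | $2+2$ | $2+4+1$ | $2+4+2$ |
| $k=0,\ p=1$ | $2$ | $2+0+1$ | $2+0+2$ |
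| $k=0,\ p=0$ | $1$ | $0+0+2$ | $1+0+2$ |
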